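\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{mathtools,amssymb,amsmath,graphicx}

\newcommand{\InqBQ}{\mathsf{InqBQ}}
\newcommand{\ivee}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\iex}{\mathord{\exists\hspace{-.4em}\exists}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Const}{\mathsf{Const}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Atomic}{\mathsf{Atomic}}
\newcommand{\Conf}{\mathsf{Conf}}

\title{Degrees of Coherence in Inquisitive First-Order Logic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
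\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic}
\keywords{inquisitive logic, coherence, saturated models, spectra, Hanf number}

\begin{document}
\maketitle

\begin{abstract}
Inquisitive first-order logic $\InqBQ$ adds questions to first-order logic. Its formulas are evaluated on sets of possible worlds, called states. A formula is $\kappa$-coherent if every state that fails to support it has a substate with at most $\kappa$ worlds that also fails to support it. The least such cardinal is the coherence degree of the formula. In 2022, Ciardelli and Grilletti showed that many formulas have a finite degree and that some have no degree at all, and they raised the question of whether these are the only possibilities.

In this paper, we show that this dichotomy fails, and we determine all infinite coherence degrees. They are exactly the infinite suprema of bounded spectra of existential third-order sentences, and each of them is attained with one unary predicate and without equality. Their supremum is the Hanf number of second-order logic. We also show that the dichotomy does hold for every formula with a universal second-order rewriting. This covers all formulas in which no inquisitive existential quantifier occurs in an antecedent, whereas one implication between two such formulas already yields every infinite degree. Finally, we show that recognizing coherent formulas is $\RE$-complete for this fragment, and complete for the level $\Sigma_3$ of the L\'evy hierarchy for the full logic.
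\end{abstract}

\section{Introduction}

Inquisitive logic treats statements and questions within a single semantics~\cite{Book}. A formula is evaluated on an \emph{information state}, which is a set of possible worlds. A state supports a statement if the statement is true in all its worlds, and it supports a question if it settles that question. The standard first-order system $\InqBQ$ adds to classical logic an inquisitive disjunction $\ivee$ and an inquisitive existential quantifier $\iex$. For instance, a state supports $\forall x(Px\ivee\neg Px)$ if its worlds agree on which individuals are $P$, and it supports $\iex xPx$ if some fixed individual is $P$ in all its worlds. Implication quantifies over all substates, and this takes the logic beyond first-order logic. Ciardelli and Juha Kontinen recently proved that $\InqBQ$ has no translation into two-sorted first-order logic~\cite{KC26} and that it is neither compact nor recursively axiomatizable~\cite{CK26}.

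Many positive results about $\InqBQ$ rest on \emph{coherence}, a notion due to Jarmo Kontinen~\cite{Jarmo} in the setting of dependence logic. A formula is $\kappa$-coherent if a state supports it as soon as all substates with at most $\kappa$ worlds do. It is \emph{coherent} if this holds for some cardinal $\kappa$, and the least such $\kappa$ is its \emph{coherence degree}. Ciardelli and Grilletti~\cite{CG22} proved that entailment is compact whenever the conclusion has a finite degree, and they found a large fragment in which all degrees are finite. They also observed that $\iex xPx$ is not $\kappa$-coherent for any $\kappa$. This led them to the following question.
\begin{quote}
Does every coherent formula of $\InqBQ$ have a finite coherence degree?
\end{quote}
We refer to the affirmative answer as the \emph{dichotomy conjecture}.

We settle this question by determining which infinite degrees occur. Our first result locates a large part of the logic in which the conjecture is true. We prove that, in a saturated model, support of an arbitrary formula at a small state is determined by the finite substates. It follows that the dichotomy holds for every formula with a universal second-order rewriting (Theorem~\ref{thm:dichotomy}). In particular, it holds for all \emph{simple} formulas, by which we mean those in which $\iex$ does not occur in the antecedent of an implication. It also follows that a formula has a finite degree if and only if it is both coherent and first-order rewritable.

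One further implication changes the picture. Call a cardinal $\kappa$ \emph{critical} for a formula if some state of size $\kappa$ fails to support the formula while all its substates of smaller size support it. Our main result (Theorem~\ref{thm:main}) says that the following are equivalent for a class $X$ of infinite cardinals: (i)~$X$ is the class of infinite critical cardinals of a formula of $\InqBQ$; (ii)~$X$ is the spectrum of an existential third-order sentence; (iii)~$X$ is the class of critical cardinals of an implication between two simple sentences that use one unary predicate and no equality. Thus $\aleph_0$, $\aleph_1$, $\aleph_\omega$ and $2^{\aleph_0}$ are all coherence degrees. The least cardinal that bounds all degrees is the Hanf number of second-order logic.

We then turn to the problem of recognizing coherent formulas. For simple formulas, this problem is complete for the class $\RE$ of recursively enumerable sets. For arbitrary formulas, it is complete for the level $\Sigma_3$ of the L\'evy hierarchy of set theory. This is one level above the validity problem of full second-order logic.

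\subparagraph*{Structure of the paper}
Section~\ref{sec:prelim} recalls $\InqBQ$ and coherence. Section~\ref{sec:saturation} proves the positive results on the dichotomy. Section~\ref{sec:degrees} classifies the infinite critical cardinals and degrees. Section~\ref{sec:complexity} treats the recognition problem.

\subparagraph*{Related work}
The closest work is that of Ciardelli and Juha Kontinen~\cite{CK26}, which builds on~\cite{KC26}. They consider models with rigid equality and two constants $a,b$, and call such a model full if $(a,b)$ takes every possible value. They give a sentence $\theta$ expressing non-fullness and a sentence $\eta$ expressing, in full models, that the domain is finite. A first failure of the dichotomy is implicit in their construction: over these models, the critical cardinals of $\eta\to\theta$ are the positive square numbers, so its degree is $\aleph_0$. We adopt their device of placing a non-fullness sentence in the consequent of an implication. The second-order strength of implication in related team logics was shown by Yang~\cite{Yang} and by Engstr\"om and Juha Kontinen~\cite{EK26}. Finite bounds on the size of states also underlie the sequent calculi of Litak and Sano~\cite{LS25} and of Ciardelli and Conti~\cite{CC26}.

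\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$ and assume basic model theory~\cite{ChangKeisler}. A \emph{signature} $\tau$ is a finite set of predicate and function symbols. Equality is a binary predicate that may or may not belong to $\tau$. The formulas of $\InqBQ$ over $\tau$ are given by
\[
\varphi \Coloneqq R(t_1,\dots,t_n)\mid\bot\mid\varphi\land\varphi\mid\varphi\ivee\varphi\mid\varphi\to\varphi\mid\forall x\varphi\mid\iex x\varphi ,
\]
where the $t_i$ are terms. We write $\neg\varphi$ for $\varphi\to\bot$.

\begin{definition}
A formula is \emph{classical} if it contains neither $\ivee$ nor $\iex$. It is \emph{simple} if $\iex$ does not occur in the antecedent of any of its implications.
\end{definition}

The simple formulas include the classical antecedent fragment of Grilletti~\cite{Grilletti}.

A \emph{model} $M=(W,D,I)$ consists of a non-empty set $W$ of \emph{worlds}, a non-empty set $D$ of \emph{individuals}, and a $\tau$-structure $I_w$ with universe $D$ for each $w\in W$. We write $R_w$ for the interpretation of $R$ in $I_w$, and $[t]^g_w$ for the value of a term $t$ in $I_w$ under an assignment $g$. Equality, if present, is interpreted by a congruence of $I_w$. All our results and proofs remain valid if it is required to be the identity relation. A \emph{state} is a subset of $W$.

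\begin{definition}\label{def:support}
The \emph{support} relation $M,s\models_g\varphi$ is defined as follows:
\begin{tabbing}
$M,s\models_g R(t_1,\dots,t_n)$\quad\=if\quad\=\kill
$M,s\models_g R(t_1,\dots,t_n)$\>if\>$([t_1]^g_w,\dots,[t_n]^g_w)\in R_w$ for all $w\in s$;\\
$M,s\models_g\bot$\>if\>$s=\emptyset$;\\
$M,s\models_g\psi\land\chi$\>if\>$M,s\models_g\psi$ and $M,s\models_g\chi$;\\
$M,s\models_g\psi\ivee\chi$\>if\>$M,s\models_g\psi$ or $M,s\models_g\chi$;\\
$M,s\models_g\psi\to\chi$\>if\>for all $u\subseteq s$, $M,u\models_g\psi$ implies $M,u\models_g\chi$;\\
$M,s\models_g\forall x\psi$\>if\>$M,s\models_{g[x\mapsto d]}\psi$ for all $d\in D$;\\
$M,s\models_g\iex x\psi$\>if\>$M,s\models_{g[x\mapsto d]}\psi$ for some $d\in D$.
\end{tabbing}
\end{definition}

We omit $M$ and $g$ when they are clear, and we write $s\models\psi(d)$ to display the value of a free variable. We use the following standard facts~\cite{Book}. The empty state supports every formula. Support passes from a state to its substates (\emph{persistency}). Support at a non-empty state $s$ does not change if the worlds outside $s$ are deleted (\emph{locality}). A state supports a classical formula if and only if the formula is true in $I_w$ for every world $w$ of the state.

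\begin{definition}[Coherence, \cite{CG22}]
Let $\kappa$ be a cardinal. A formula $\varphi$ is \emph{$\kappa$-coherent} if, whenever $M,s\not\models_g\varphi$, there is a state $t\subseteq s$ with $|t|\le\kappa$ and $M,t\not\models_g\varphi$. It is \emph{coherent} if it is $\kappa$-coherent for some $\kappa$, and the least such $\kappa$ is its \emph{coherence degree}. It is \emph{finitely coherent} if it is $n$-coherent for some natural number $n$.
\end{definition}

\begin{definition}[Critical cardinals]
A cardinal $\kappa$ is \emph{critical} for $\varphi$ if there are $M$, $g$ and a state $s$ of size $\kappa$ such that $M,s\not\models_g\varphi$, but $M,t\models_g\varphi$ for all $t\subseteq s$ with $|t|<\kappa$. We write $\Crit(\varphi)$ for the class of these cardinals.
\end{definition}

\begin{lemma}\label{lem:crit}
A formula $\varphi$ is $\kappa$-coherent if and only if no member of $\Crit(\varphi)$ exceeds $\kappa$. Hence $\varphi$ is coherent if and only if $\Crit(\varphi)$ is bounded, and then its degree is $\sup\Crit(\varphi)$.
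\end{lemma}
\begin{proof}
A state witnessing a critical cardinal above $\kappa$ violates $\kappa$-coherence. Conversely, suppose that no critical cardinal exceeds $\kappa$ and that $s\not\models\varphi$. Choose $t\subseteq s$ of least cardinality with $t\not\models\varphi$. Then $|t|$ is critical, so $|t|\le\kappa$.
\end{proof}

A model $M$ can be presented as a two-sorted structure $M^*$ with sorts $W$ and $D$, in which every symbol of $\tau$ has an extra argument for the world. The structures $M^*$ are exactly the models of a sentence $\Ax$ of first-order logic ($\FO$), which states the requirement on equality and is trivial if equality is absent. We need two results of Ciardelli and Grilletti and recall their short proofs.

\begin{lemma}[\cite{CG22}]\label{lem:finite}
The following statements hold.
\begin{enumerate}
\item From a formula $\varphi(\vec x)$ and $n\ge1$ one can compute an $\FO$-formula $\varphi^n$ such that, for all $M$, $g$ and all (not necessarily distinct) worlds $w_1,\dots,w_n$,
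\[
M,\{w_1,\dots,w_n\}\models_g\varphi\iff M^*\models\varphi^n(w_1,\dots,w_n,g(\vec x)).
\]
\item From a formula without $\iex$ one can compute an $n\ge 1$ such that the formula is $n$-coherent.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, translate an atom by the conjunction of its instances at $w_1,\dots,w_n$, and translate $\bot,\land,\ivee,\forall,\iex$ by $\bot,\land,\lor,\forall,\exists$. Translate $\psi\to\chi$ by the conjunction of the implications between the translations of $\psi$ and $\chi$ at all non-empty subtuples of $w_1,\dots,w_n$.

For the second statement, assign $1$ to atoms and to $\bot$, take the maximum for $\land$ and the sum for $\ivee$, and give $\psi\to\chi$ and $\forall x\chi$ the number of $\chi$. Correctness follows by induction, using persistency.
\end{proof}

We write $\varphi^{\le n}(\vec x)$ for $\forall w_1\dots\forall w_n\,\varphi^n$. This formula says that all states with at most $n$ worlds support $\varphi$.

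\section{Coherence and saturation}\label{sec:saturation}

In this section, we prove the dichotomy for formulas of low logical complexity. The main tool is a lemma that applies to all formulas. Recall that a structure is \emph{$\kappa^+$-saturated} if it realizes every set of $\FO$-formulas in one free variable that has at most $\kappa$ parameters and is finitely satisfiable in it. Every satisfiable $\FO$-theory has a $\kappa^+$-saturated model, and reducts of such a model are again $\kappa^+$-saturated~\cite[Ch.~5]{ChangKeisler}.

\begin{lemma}\label{lem:saturation}
Let $\kappa$ be infinite and let $M$ be a model such that $M^*$ is $\kappa^+$-saturated. For every formula $\varphi$, every assignment $g$ and every state $s$ with $|s|\le\kappa$, the following are equivalent:
\begin{enumerate}
\item $M,s\models_g\varphi$.
\item $M,t\models_g\varphi$ for every finite $t\subseteq s$.
\end{enumerate}
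\end{lemma}
\begin{proof}
The direction ``1.~$\Longrightarrow$~2.'' is persistency. We prove the converse by induction on $\varphi$, simultaneously for all $g$ and all $s$ with $|s|\le\kappa$. So assume that all finite substates of $s$ support $\varphi$. For atoms and $\bot$ it is enough to look at singletons. The cases of $\land$ and $\forall$ follow directly from the induction hypothesis.
\begin{description}
\item[Case $\varphi=\psi\ivee\chi$.] Suppose that $s$ supports neither disjunct. By the induction hypothesis, there are finite $t_1,t_2\subseteq s$ with $t_1\not\models\psi$ and $t_2\not\models\chi$. By persistency, the finite state $t_1\cup t_2$ supports neither disjunct, a contradiction.

\item[Case $\varphi=\psi\to\chi$.] Let $u\subseteq s$ support $\psi$. Every finite $t\subseteq u$ supports $\psi$ by persistency and $\psi\to\chi$ by assumption, so it supports $\chi$. By the induction hypothesis, $u\models\chi$.

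\item[Case $\varphi=\iex x\psi(x,\vec y)$.] Consider the set of $\FO$-formulas
\[
p(x)=\{\,\psi^n(w_1,\dots,w_n,x,g(\vec y))\mid n\ge1\text{ and }w_1,\dots,w_n\in s\,\}.
\]
A finite subset of $p$ mentions only a finite set $t\subseteq s$ of worlds. Since $t\models\varphi$, there is an individual $d$ with $t\models\psi(d)$, and by persistency $d$ satisfies this finite subset. As $p$ has at most $\kappa$ parameters, some $e\in D$ realizes $p$. Then all finite substates of $s$ support $\psi(e)$. By the induction hypothesis $s\models\psi(e)$, and so $s\models\varphi$.\qedhere
\end{description}
\end{proof}

\begin{definition}
A formula $\varphi(\vec x)$ of $\InqBQ$ is \emph{$\Pi^1_1$-rewritable} if there is an $\FO$-formula $\theta(\vec R,\vec x)$, with additional relation variables $\vec R$ over the two sorts, such that for all $M=(W,D,I)$ and all $g$,
\[
M,W\models_g\varphi\iff M^*\models\forall\vec R\,\theta(\vec R,g(\vec x)).
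\]
It is \emph{$\FO$-rewritable} if $\vec R$ can be taken to be empty.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
Every coherent $\Pi^1_1$-rewritable formula is finitely coherent.
\end{theorem}
\begin{proof}
Let $\forall\vec R\,\theta$ be a rewriting of $\varphi(\vec x)$. Regard $\vec R$ as new relation symbols and let $\vec c$ be new constants. By locality, $\varphi$ fails to be $n$-coherent if and only if there are a model and an assignment for which $W$ does not support $\varphi$ although all states with at most $n$ worlds do. Thus, for $n\ge1$,
\begin{equation}\label{eq:ncoh}
\varphi\text{ is not $n$-coherent}\iff \Ax\land\neg\theta(\vec R,\vec c)\land\varphi^{\le n}(\vec c)\text{ is satisfiable}.
\end{equation}

Assume that $\varphi$ is not finitely coherent, and let $\kappa$ be any infinite cardinal. Since $\varphi^{\le n+1}$ implies $\varphi^{\le n}$, it follows from~\eqref{eq:ncoh} and compactness that the theory
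\[
\{\Ax,\ \neg\theta(\vec R,\vec c)\}\cup\{\,\varphi^{\le n}(\vec c)\mid n\ge1\,\}
\]
is satisfiable. Take a $\kappa^+$-saturated model of it. Forgetting $\vec R$ and $\vec c$ leaves a $\kappa^+$-saturated structure of the form $M^*$. Let $g$ send $\vec x$ to the values of $\vec c$. Under $g$, all finite states of $M$ support $\varphi$. By Lemma~\ref{lem:saturation}, so do all states of size at most $\kappa$. However, $W$ does not support $\varphi$, because $\theta$ fails for some choice of $\vec R$. Hence $\varphi$ is not $\kappa$-coherent. Since $\kappa$ was arbitrary, $\varphi$ is not coherent.
\end{proof}

If $\varphi$ is $n$-coherent and $n\ge1$, then $\varphi^{\le n}$ is an $\FO$-rewriting of $\varphi$. Together with Theorem~\ref{thm:dichotomy}, this gives a characterization of finite coherence.

\begin{corollary}
For every formula $\varphi$ of $\InqBQ$, the following are equivalent:
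\begin{enumerate}
\item $\varphi$ is finitely coherent.
\item $\varphi$ is coherent and $\FO$-rewritable.
\item $\varphi$ is coherent and $\Pi^1_1$-rewritable.
\end{enumerate}
\end{corollary}

We next show that Theorem~\ref{thm:dichotomy} covers the simple formulas.

\begin{proposition}\label{prop:simple}
From a simple formula one can compute a $\Pi^1_1$-rewriting of it. Consequently, every coherent simple formula is finitely coherent.
\end{proposition}
\begin{proof}
Let $S$ be a variable for sets of worlds. By recursion on a simple formula $\varphi$, we define a second-order formula $\Fail_\varphi(S)$ saying that $S$ does not support $\varphi$. For an atom, it says that the atom is false at some world of $S$. For $\bot$, it says that $S$ is non-empty. Further,
\begin{align*}
\Fail_{\psi\land\chi}&\coloneqq\Fail_\psi\lor\Fail_\chi, &
\Fail_{\forall x\psi}&\coloneqq\exists x\,\Fail_\psi,\\
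\Fail_{\psi\ivee\chi}&\coloneqq\Fail_\psi\land\Fail_\chi, &
\Fail_{\iex x\psi}&\coloneqq\forall x\,\Fail_\psi.
\end{align*}
If $\psi\to\chi$ is simple, then $\psi$ contains no $\iex$. By Lemma~\ref{lem:finite}, we can compute an $n$ such that $\psi$ is $n$-coherent. We put
\[
\Fail_{\psi\to\chi}(S)\coloneqq\exists S'\,\bigl(S'\subseteq S\ \land\ (\forall w_1,\dots,w_n\in S')\,\psi^n\ \land\ \Fail_\chi(S')\bigr).
\]
Existential second-order formulas are effectively closed under $\land$, $\lor$, first-order quantifiers and existential second-order quantifiers. So $\Fail_\varphi$ can be put in existential second-order form, and the negation of $\Fail_\varphi(W)$ is the required rewriting.
\end{proof}

\section{Infinite degrees of coherence}\label{sec:degrees}

In this section, we classify the infinite critical cardinals. We first show how to prescribe the minimal states that fail to support a sentence. We then use these states to encode third-order properties.

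\subsection{Minimal states and set systems}

\begin{definition}
A \emph{set system} on a non-empty set $V$ is a family $\calF$ of non-empty subsets of $V$ that contains all singletons. Two points of $V$ are \emph{adjacent} if some member of $\calF$ contains both. A \emph{clique} is a finite or infinite set of pairwise adjacent points. The system is \emph{conformal} if every clique is contained in a member of $\calF$.
\end{definition}

The term conformal comes from hypergraph theory~\cite{Berge}. We describe set systems by $\FO$-sentences about the partial order $(\calF,\subseteq)$. Its minimal elements are the singletons, so such sentences can refer to points, membership and adjacency.

Fix a unary predicate $P$ and define
\begin{align*}
\Gap&\coloneqq\iex x\,\neg Px, &
\Atomic&\coloneqq\forall x\,\iex y\,\bigl(\At(y)\land(Py\to Px)\bigr),\\
\Const&\coloneqq\forall x\,(Px\ivee\neg Px), &
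\Conf&\coloneqq\bigl((\forall y\,\At(y))\to\Const\bigr)\to\iex x\,Px,\\
\At(y)&\coloneqq Py\to\Const.
\end{align*}
Let $\sigma$ be an $\FO$-sentence over $\{\subseteq\}$. Replace each equality in $\sigma$ by two inclusions and pass to negation normal form. Then replace $\lor$ by $\ivee$ and $\exists$ by $\iex$, and replace the literals according to
\[
x\subseteq y\ \mapsto\ (Px\to Py),\qquad\qquad x\not\subseteq y\ \mapsto\ \bigl((Px\to Py)\to\Gap\bigr).
\]
Call the result $\sigma^\circ$, and put
\[
\varphi_\sigma\coloneqq(\Atomic\land\Conf\land\sigma^\circ)\to\Gap .
\]
Both the antecedent and the consequent of $\varphi_\sigma$ are simple sentences over $\{P\}$.

For a state $s$ of a model $M$ and an individual $d$, let
\[
s_d=\{\,w\in s\mid d\in P_w\,\}\qquad\text{and}\qquad\calF_s=\{\,s_d\mid d\in D\,\}.
\]
The substates of $s$ that support $Pd$ are the subsets of $s_d$. By persistency, $s\models Pd\to\psi$ if and only if $s_d\models\psi$. In particular, $s\models Pd\to Pe$ if and only if $s_d\subseteq s_e$. Moreover, $s\models\Gap$ if and only if some $s_d$ is empty, and $s\models\Const$ if and only if $P_w$ is the same for all $w\in s$.

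We call a state $s$ \emph{reduced} if $\calF_s$ is a set system on $s$.

\begin{lemma}\label{lem:reduce}
Every state that supports $\Atomic$ but not $\Gap$ has a reduced substate.
\end{lemma}
\begin{proof}
Let $s$ be such a state, and call $w,w'\in s$ equivalent if $P_w=P_{w'}$. Every $s_d$ is a non-empty union of equivalence classes, and $s\models\At(e)$ if and only if $s_e$ is a single class. Let $E$ be the set of all $e$ with this property. Form $t\subseteq s$ by choosing one world from each class in $\{\,s_e\mid e\in E\,\}$. If $w\in t$ was chosen from $s_e$, then $t_e=\{w\}$, so $\calF_t$ contains all singletons of $t$. For every $d\in D$, the sentence $\Atomic$ provides an $e\in E$ with $s_e\subseteq s_d$. Hence $t_d\supseteq t_e\ne\emptyset$.
\end{proof}

\begin{lemma}\label{lem:reduced}
The following statements hold for every reduced state $s$.
\begin{enumerate}
\item $s\not\models\Gap$, and every proper substate of $s$ supports $\Gap$.
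\item $s\models\Atomic$.
\item $s\models\Conf$ if and only if $\calF_s$ is conformal.
\item $s\models\sigma^\circ$ if and only if $(\calF_s,\subseteq)\models\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $w\in s$, fix an individual $e(w)$ with $s_{e(w)}=\{w\}$.
\begin{enumerate}
\item No $s_d$ is empty. If $t\subseteq s$ omits $w\in s$, then $t_{e(w)}=\emptyset$.

\item Given a value $d$ for $x$, choose $w\in s_d$ and take $e(w)$ as the value of $y$.

\item The individuals $e(w)$ show that distinct worlds of $s$ interpret $P$ differently. So a substate of $s$ supports $\Const$ if and only if it has at most one world. Hence $u\subseteq s$ supports $\forall y\,\At(y)$ if and only if $|u\cap s_d|\le1$ for all $d$, that is, if and only if no two distinct worlds of $u$ are adjacent. A state $t\subseteq s$ therefore supports $(\forall y\,\At(y))\to\Const$ if and only if every such $u\subseteq t$ has at most one world. This says exactly that $t$ is a clique. Finally, $t\models\iex x\,Px$ if and only if $t\subseteq s_d$ for some $d$.

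\item By the first statement, $s\models\psi\to\Gap$ if and only if $s\not\models\psi$, for every formula $\psi$ and every assignment. So $s$ supports the translation of a literal at $d,e$ if and only if the literal is true of $s_d,s_e$. The operators $\land,\ivee,\forall,\iex$ do not change the state of evaluation, and $d\mapsto s_d$ maps $D$ onto $\calF_s$. The claim follows by induction on the negation normal form of $\sigma$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:systems}
A cardinal $\kappa$ is critical for $\varphi_\sigma$ if and only if there is a conformal set system $\calF$ on a set of size $\kappa$ such that $(\calF,\subseteq)\models\sigma$.
\end{proposition}
\begin{proof}
\begin{description}
\item[``$\Longrightarrow$''] Let $s$ witness that $\kappa$ is critical. Some substate of $s$ supports the antecedent of $\varphi_\sigma$ but not $\Gap$. By Lemma~\ref{lem:reduce}, this substate contains a reduced state $t$, and $t$ supports the antecedent by persistency. By Lemma~\ref{lem:reduced}, the system $\calF_t$ is conformal and satisfies $\sigma$, and $t\not\models\Gap$. Hence $t\not\models\varphi_\sigma$, and the choice of $s$ gives $|t|=\kappa$.

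\item[``$\Longleftarrow$''] Let $\calF$ be such a system on $V$. Define a model by $W=V$, $D=\calF$ and $P_w=\{\,F\in\calF\mid w\in F\,\}$. Then $\calF_W=\calF$, so $W$ is reduced. By Lemma~\ref{lem:reduced}, the state $W$ supports the antecedent of $\varphi_\sigma$ but not $\Gap$, so $W\not\models\varphi_\sigma$. Every proper substate supports $\Gap$, and hence $\varphi_\sigma$ by persistency. Thus $|V|$ is critical.\qedhere
\end{description}
\end{proof}

\subsection{Critical cardinals and third-order spectra}

We use existential third-order logic in the following form.

\begin{definition}
A \emph{$\Sigma^2_1$-sentence} is an expression $\Theta=\exists R_1\dots\exists R_m\,\theta$, where $\theta$ is an $\FO$-sentence over the relation symbols $\subseteq,R_1,\dots,R_m$. A non-empty set $U$ \emph{satisfies} $\Theta$ if there are relations $R_1,\dots,R_m$ on the power set $\Pow(U)$ with $(\Pow(U),\subseteq,R_1,\dots,R_m)\models\theta$. The \emph{spectrum} $\Spec(\Theta)$ is the class of cardinalities of the sets that satisfy $\Theta$.
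\end{definition}

Identifying the elements of $U$ with singletons, we see that $\theta$ can quantify over elements and subsets of $U$. It can also require that $|U|\ge2$ and that one of the $R_j$ is the graph of a bijection $U\times U\to U$. This requirement can be met exactly when $U$ is infinite, and then subsets of $U$ code relations on $U$ of any arity. On infinite sets, our definition therefore agrees with the usual one. We record two well-known consequences.

\begin{lemma}\label{lem:SO}
The following statements hold.
\begin{enumerate}
\item From a second-order sentence one can compute a $\Sigma^2_1$-sentence whose spectrum consists of the cardinalities of the infinite models of the given sentence.
\item For every $\Sigma^2_1$-sentence $\Theta$ there is a second-order sentence whose models have exactly the cardinalities $2^\kappa$ with $\kappa\in\Spec(\Theta)$.
\end{enumerate}
\end{lemma}
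\begin{proof}
For the first statement, quantify the vocabulary existentially and code all relations and functions by means of a pairing function. For the second, take the conjunction of $\theta$ with the statement that $\subseteq$ is the order of a non-trivial complete atomic Boolean algebra.
\end{proof}

The next lemma follows Hintikka's method~\cite{Hintikka} of reducing higher-order statements to first-order ones together with one condition that forces a full power set. Here that condition is conformality. The third-order relations are stored in the members of the set system, which keeps the number of points small.

By adding dummy variables and repeating arguments, we may assume that a $\Sigma^2_1$-sentence has $m\ge1$ relation variables, all of the same arity $k\ge1$.

\begin{lemma}\label{lem:coding}
From a $\Sigma^2_1$-sentence $\Theta=\exists R_1\dots\exists R_m\,\theta$ with $k$-ary relation variables one can compute an $\FO$-sentence $\sigma$ over $\{\subseteq\}$ such that
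\[
\Crit(\varphi_\sigma)=\{\,(k+1)\cdot\kappa+m+2\mid\kappa\in\Spec(\Theta)\,\}.
\]
\end{lemma}
\begin{proof}
The sentence $\sigma$ says of a set system $\calF$ on $V$ that there are members $L_0,\dots,L_k$ and distinct points $c_0,\dots,c_{m+1}$ with the properties (i)--(iv) below. We put $C=\{c_0,\dots,c_{m+1}\}$. For $1\le j\le m+1$, we say that a member $F$ has \emph{tag $j$} if $F\cap C=\{c_0,c_j\}$.
\begin{enumerate}
\item[(i)] The sets $L_0,\dots,L_k,C$ are pairwise disjoint and their union is $V$.

\item[(ii)] Each point of $L_1$ is non-adjacent to exactly one point of $L_0$, and vice versa. All other pairs of points are adjacent. For $u\in L_1$, we write $u^0$ for the point that is non-adjacent to $u$.

\item[(iii)] Each member with tag $m+1$ meets each of $L_1,\dots,L_k$ in exactly one point, and each point of $L_1\cup\dots\cup L_k$ lies in exactly one member with tag $m+1$. For $u\in L_1$ and $1\le i\le k$, we write $u^i$ for the point of $L_i$ that lies in the same such member as $u$.

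\item[(iv)] The sentence $\theta$ holds when its variables range over $\calF$ and its atoms are read as follows. The atoms $F=F'$ and $F\subseteq F'$ mean $F\cap L_1=F'\cap L_1$ and $F\cap L_1\subseteq F'\cap L_1$. The atom $R_j(F_1,\dots,F_k)$ means that there is a member $G$ with tag $j$ such that
\[
u\in F_i\iff u^i\in G\qquad\text{for all }u\in L_1\text{ and }1\le i\le k.
\]
\end{enumerate}
All these conditions are first-order over $(\calF,\subseteq)$. By Proposition~\ref{prop:systems}, it remains to determine the sizes of the sets $V$ that carry a conformal system satisfying $\sigma$.

Let $\calF$ be such a system and put $U=L_1$, which is non-empty. By (ii) and (iii), the map $u\mapsto u^i$ is a bijection from $U$ onto $L_i$ for $0\le i\le k$. So $|V|=(k+1)\cdot|U|+m+2$ by~(i). Let $X\subseteq U$. By (ii), the set $X\cup\{\,u^0\mid u\in U\setminus X\,\}$ is a clique, so it is contained in a member $F$. This member contains no $u\in U\setminus X$, because it contains $u^0$. Hence $F\cap U=X$. This shows that $F\mapsto F\cap U$ maps $\calF$ onto $\Pow(U)$. The readings of the atoms in (iv) depend only on the images of their arguments under this map. Thus (iv) says that $\theta$ holds in an expansion of $(\Pow(U),\subseteq)$, and $|U|\in\Spec(\Theta)$.

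Conversely, suppose that $U\ne\emptyset$ and $(\Pow(U),\subseteq,R_1,\dots,R_m)\models\theta$. Let $L_i=U\times\{i\}$ for $0\le i\le k$, let $C$ consist of $m+2$ new points $c_0,\dots,c_{m+1}$, and let $V=L_0\cup\dots\cup L_k\cup C$. Let $\calF$ consist of the following sets:
\begin{enumerate}
\item[(a)] all singletons, and the sets $L_0,\dots,L_k$;
\item[(b)] $\{c_0,c_{m+1}\}\cup(\{u\}\times\{1,\dots,k\})$, for $u\in U$;
\item[(c)] $\{c_0,c_j\}\cup\bigcup_{i=1}^k(X_i\times\{i\})$, for $1\le j\le m$ and $(X_1,\dots,X_k)\in R_j$;
\item[(d)] $K_X=V\setminus\bigl((X\times\{0\})\cup((U\setminus X)\times\{1\})\bigr)$, for $X\subseteq U$.
\end{enumerate}
Condition (i) is clear. No member contains both $(u,0)$ and $(u,1)$. On the other hand, a set $Z\subseteq V$ containing no such pair is a subset of $K_X$ for $X=\{\,u\mid(u,1)\in Z\,\}$. Therefore (ii) holds and $\calF$ is conformal. The sets in (a) contain at most one point of $C$, and the sets in (d) contain all $m+2\ge3$ of them. So the members with a tag are exactly those in (b) and (c). This gives (iii), with $(u,1)^i=(u,i)$. It also shows that, after identifying $L_1$ with $U$, the reading of $R_j$ in (iv) defines the given relation $R_j$. Since $K_X\cap L_1=X\times\{1\}$, every subset of $U$ is represented, and (iv) follows.
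\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every class $X$ of infinite cardinals, the following are equivalent:
\begin{enumerate}
\item $X$ is the class of infinite critical cardinals of a formula of $\InqBQ$, over any signature.
\item $X$ is the spectrum of a $\Sigma^2_1$-sentence.
\item $X=\Crit(\beta\to\iex x\,\neg Px)$ for a simple sentence $\beta$ over the signature $\{P\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication ``2.~$\Longrightarrow$~3.'' follows from Lemma~\ref{lem:coding}, because $(k+1)\cdot\kappa+m+2=\kappa$ for infinite $\kappa$. The implication ``3.~$\Longrightarrow$~1.'' is immediate. We prove ``1.~$\Longrightarrow$~2.'' for a formula $\varphi(\vec x)$.

For a model $M$, let $M^+$ be the structure obtained from $M^*$ by adding $\Pow(W)$ as a third sort, together with the membership relation. Writing out Definition~\ref{def:support} gives a single $\FO$-formula $\Supp_\varphi(S,\vec x)$ that defines, in every $M^+$, support of $\varphi$ at the state $S$.

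We claim that an infinite cardinal $\kappa$ is critical for $\varphi$ if and only if there are a model $M$ with $|W|=\kappa$ and $|D|\le2^\kappa$ and an assignment $g$ such that
\begin{equation}\label{eq:critical}
M,W\not\models_g\varphi\qquad\text{and}\qquad M,t\models_g\varphi\ \text{ for all }t\subseteq W\text{ with }|t|<\kappa.
\end{equation}
The condition is clearly sufficient. If $\kappa$ is critical, then locality yields $M$ and $g$ with $|W|=\kappa$ that satisfy~\eqref{eq:critical}. By the downward L\"owenheim--Skolem theorem, $M^+$ has an elementary substructure of size $2^\kappa$ that contains all worlds, all states and the individuals $g(\vec x)$. This substructure has the form $N^+$, where $N$ is a model with the same worlds and at most $2^\kappa$ individuals. By elementarity, applied to $\Supp_\varphi$, the same states support $\varphi$ in $N$ as in $M$. This proves the claim.

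Now let $\Theta$ assert of a set $U$ that $|U|\ge2$ and that there exist
\begin{itemize}
\item a bijection $U\times U\to U$,
\item a non-empty set $D\subseteq\Pow(U)$, and
\item interpretations of the two-sorted symbols, with $U$ as the set of worlds and $D$ as the set of individuals, that satisfy $\Ax$,
\end{itemize}
such that for some $\vec d$ in $D$ the formula $\Supp_\varphi(U,\vec d)$ is false, while $\Supp_\varphi(S,\vec d)$ is true for every $S\subseteq U$ into which $U$ cannot be injected.

We represent worlds by singletons and functions by their graphs, so the listed objects are relations on $\Pow(U)$. Injections from $U$ to $S$ are coded by subsets of $U$ through the pairing function. All remaining quantifiers thus range over elements of $\Pow(U)$, and $\Theta$ is a $\Sigma^2_1$-sentence. By the claim, $\Spec(\Theta)$ is the class of infinite critical cardinals of $\varphi$.
\end{proof}

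\begin{corollary}\label{cor:degrees}
An infinite cardinal $\lambda$ is the coherence degree of a formula of $\InqBQ$ if and only if $\lambda=\sup\Spec(\Theta)$ for a $\Sigma^2_1$-sentence $\Theta$ with bounded spectrum. Every such $\lambda$ is the degree of an implication between two simple sentences over $\{P\}$.
\end{corollary}
\begin{proof}
Suppose that $\lambda=\sup\Spec(\Theta)$ is infinite. The class $\Crit(\varphi_\sigma)$ in Lemma~\ref{lem:coding} has the same supremum, so $\varphi_\sigma$ has degree $\lambda$ by Lemma~\ref{lem:crit}.

Conversely, let $\varphi$ have infinite degree $\lambda$. If $\varphi$ has an infinite critical cardinal, then $\lambda$ is the supremum of its infinite critical cardinals, and Theorem~\ref{thm:main} applies. Otherwise $\lambda=\aleph_0=\sup\Spec(\Theta_{\mathrm{fin}})$. Here $\Theta_{\mathrm{fin}}$ expresses finiteness by saying that $U$ has a linear order in which every non-empty subset has a least and a greatest element.
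\end{proof}

In particular, the dichotomy conjecture is false, already for one unary predicate and without equality.

\begin{example}
Lemma~\ref{lem:coding} turns $\Theta_{\mathrm{fin}}$ into a sentence with infinitely many critical cardinals, all of them finite. A state supports this sentence if and only if all its finite substates do, and yet the sentence is not finitely coherent.

Each of $\aleph_1$, $\aleph_\omega$ and $2^{\aleph_0}$ is characterized by a second-order sentence, so each is a coherence degree by Lemma~\ref{lem:SO}. The sentence obtained for $2^{\aleph_0}$ is $\aleph_1$-coherent if and only if the continuum hypothesis holds.
\end{example}

The \emph{Hanf number} of second-order logic is the least cardinal $\mathfrak h$ such that every second-order sentence with a model of size at least $\mathfrak h$ has arbitrarily large models. It gives the exact threshold at which a dichotomy does hold.

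\begin{corollary}
The least cardinal $\lambda$ such that every coherent formula of $\InqBQ$ is $\lambda$-coherent is $\mathfrak h$.
\end{corollary}
\begin{proof}
Let $\varphi$ be coherent and let $X$ be its set of infinite critical cardinals. By Theorem~\ref{thm:main} and Lemma~\ref{lem:SO}, the bounded class $\{\,2^\kappa\mid\kappa\in X\,\}$ consists of the sizes of the models of a second-order sentence. Hence $\kappa<2^\kappa<\mathfrak h$ for all $\kappa\in X$. As $\mathfrak h$ is infinite, $\varphi$ is $\mathfrak h$-coherent.

For minimality, it suffices to consider an infinite $\lambda<\mathfrak h$, since $\mathfrak h$ is uncountable. Some second-order sentence has a model of size at least $\lambda$, while the class $Y$ of sizes of its infinite models is bounded. Applying the first, the second and again the first statement of Lemma~\ref{lem:SO}, we see that $\{\,2^\kappa\mid\kappa\in Y\,\}$ is the spectrum of a $\Sigma^2_1$-sentence. This spectrum is bounded and has a member above $\lambda$. By Theorem~\ref{thm:main}, some formula is coherent but not $\lambda$-coherent.
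\end{proof}

\section{On the complexity of recognizing coherent formulas}\label{sec:complexity}

In this section, we study the \emph{coherence problem}: given a formula of $\InqBQ$ over some finite signature, is it coherent? We begin with simple formulas.

\begin{theorem}
The coherence problem for simple formulas is $\RE$-complete under many-one reductions.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:simple}, a simple formula is coherent if and only if it is $n$-coherent for some $n\ge1$. By~\eqref{eq:ncoh}, $n$-coherence amounts to the unsatisfiability of an $\FO$-sentence that can be computed from the formula and $n$. So the problem is in $\RE$.

For hardness, we reduce from validity of equality-free $\FO$-sentences. Let $\alpha$ be such a sentence, written as a classical formula and not containing $P$. The sentence $\alpha\ivee\Gap$ is simple. If $\alpha$ is valid, then every state supports $\alpha\ivee\Gap$, so this sentence is coherent. Otherwise, let $\kappa$ be any cardinal. Since $\alpha$ is equality-free, it is false in some structure $\mathcal A$ whose universe $A$ has more than $\kappa$ elements. Let $W=D=A$, and let $I_w$ be the expansion of $\mathcal A$ by $P_w=\{w\}$. The state $W$ supports neither $\alpha$ nor $\Gap$, while every proper substate supports $\Gap$. Hence $\alpha\ivee\Gap$ is not $\kappa$-coherent.
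\end{proof}

For arbitrary formulas, the appropriate scale is the L\'evy hierarchy~\cite{Levy}. A formula of set theory is $\Sigma_3$ if it has the form $\exists x\forall y\exists z\,\delta$, where all quantifiers in $\delta$ are bounded, and the other levels are defined analogously. We call a decision problem \emph{$\Sigma_3$-complete} if, provably in $\ZFC$, it is defined by a $\Sigma_3$-formula, and if there is a computable map sending each $\Sigma_3$-sentence $\xi$ to an instance that, provably in $\ZFC$, is positive exactly when $\xi$ holds.

Let $B$ be the class of cardinals $\kappa$ with $\kappa=\beth_\kappa$. We use the following standard facts~\cite{Levy,Vaananen}. The class $B$ is unbounded. For $\kappa\in B$, the level $V_\kappa$ of the cumulative hierarchy has size $\kappa$ and is a $\Sigma_1$-elementary substructure of the universe of sets. Finally, there is a second-order sentence whose models are, up to isomorphism, the structures $(V_\kappa,\in)$ with $\kappa\in B$.

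\begin{theorem}\label{thm:sigma3}
The coherence problem is $\Sigma_3$-complete. This holds already for implications between two simple sentences over $\{P\}$.
\end{theorem}
\begin{proof}
Let $\lambda$ be an ordinal. By locality, $\varphi$ fails to be $|\lambda|$-coherent if and only if there exist a model $M$, an assignment $g$ and sets $Z$ and $T$ with the following properties:
\begin{itemize}
\item $Z=\Pow(W)$;
\item $T$ is a relation between subformulas of $\varphi$, members of $Z$ and assignments to the variables of $\varphi$ that obeys the clauses of Definition~\ref{def:support};
\item according to $T$, the state $W$ does not support $\varphi$ under $g$, while every $t\in Z$ that can be injected into $\lambda$ does.
\end{itemize}
The first and third conditions are $\Pi_1$, and the second is $\Delta_1$. So failure of $|\lambda|$-coherence is a $\Sigma_2$-property of $\varphi$ and $\lambda$. The existence of a $\lambda$ for which $\varphi$ is $|\lambda|$-coherent is therefore $\Sigma_3$.

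For hardness, let $\xi=\exists x\,\pi(x)$, where $\pi$ is $\Pi_2$. By $\Sigma_1$-elementarity, the following hold.
\begin{enumerate}
\item[(a)] If $\pi(x)$ is true, $\kappa\in B$ and $x\in V_\kappa$, then $V_\kappa\models\pi(x)$.
\item[(b)] If $\pi(x)$ is false, then $V_\kappa\models\neg\pi(x)$ for all sufficiently large $\kappa\in B$.
\end{enumerate}
For $\kappa\in B$, let $f(\kappa)$ be the least rank of an $x\in V_\kappa$ with $V_\kappa\models\pi(x)$, and let $f(\kappa)=\kappa$ if there is no such $x$. In either case $f(\kappa)\le\kappa$. Put
\[
Y=\{\,\kappa\in B\mid f(\mu)<f(\kappa)\text{ for all }\mu\in B\text{ with }\mu<\kappa\,\}.
\]

We claim that $Y$ is bounded if and only if $\xi$ holds. Suppose that $\pi(x)$ is true for some $x$ of rank $\rho$. Then $f(\kappa)\le\rho$ for all $\kappa\in B$: this is trivial if $\kappa\le\rho$, and it follows from (a) otherwise. Since $f$ is injective on $Y$, the class $Y$ is a set, so it is bounded. Now suppose that $\xi$ is false, and let $\rho$ be any ordinal. By (b) and replacement, there is a $\kappa\in B$ above $\rho$ such that no $x$ of rank at most $\rho$ satisfies $\pi$ in $V_\kappa$. For this $\kappa$ we have $f(\kappa)>\rho$. The least $\kappa\in B$ with $f(\kappa)>\rho$ belongs to $Y$ and satisfies $\kappa\ge f(\kappa)>\rho$. So $Y$ is unbounded, which proves the claim.

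Let $\kappa\in B$. In $V_\kappa$, the usual definitions correctly identify the cardinals $\mu\in B$ below $\kappa$ and the sets $V_\mu$, and hence also the values $f(\mu)$. Since $f(\mu)\le\mu<\kappa$, the inequality $f(\mu)<f(\kappa)$ holds if and only if $V_\kappa$ satisfies ``no $x$ of rank at most $f(\mu)$ satisfies $\pi$''. Thus $\kappa\in Y$ if and only if $(V_\kappa,\in)$ satisfies a certain $\FO$-sentence, which can be computed from $\xi$. We conjoin it with the second-order description of the structures $(V_\kappa,\in)$ for $\kappa\in B$. The cardinalities of the models of the resulting sentence are exactly the members of $Y$.

By Lemmas~\ref{lem:SO} and~\ref{lem:coding}, we can now compute a sentence $\sigma$ with $\Crit(\varphi_\sigma)=Y$. By Lemma~\ref{lem:crit} and the claim, $\varphi_\sigma$ is coherent if and only if $\xi$ holds.
\end{proof}

For comparison, validity in full second-order logic is complete for the level $\Pi_2$ of the same hierarchy~\cite{Vaananen}.

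\section{Outlook}

We have determined the infinite critical cardinals and coherence degrees of $\InqBQ$, and we have seen that a single implication separates a fragment obeying the dichotomy from one that realizes every infinite degree. Two questions remain about formulas whose critical cardinals are all finite.
\begin{itemize}
\item Is there a natural syntactic fragment that captures these formulas up to equivalence? By Proposition~\ref{prop:simple}, such a fragment must allow $\iex$ in antecedents.
\item Which sets of positive integers are of the form $\Crit(\varphi)$ for a sentence $\varphi$ over one unary predicate? Lemma~\ref{lem:coding} gives an affine image of every $\Sigma^2_1$-spectrum that consists of finite cardinals.
\end{itemize}
It would also be interesting to know whether Lemma~\ref{lem:saturation} has a counterpart for inquisitive first-order modal logics.

\end{document}
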